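\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oe}{{\Omega_\e}}
\newcommand{\Ge}{{\Gamma_\e}}
\newcommand{\T}{\mathcal{T}_\e}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\pb}{p_{\mathrm b}}
\newcommand{\rmin}{R_{\min}}
\newcommand{\rmax}{R_{\max}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

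\title{A short derivation of the effective model for Stokes flow and reactive transport with freely evolving microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Stokes flow and reactive transport around a periodic array of spherical grains whose radii are driven by the solute concentration. Gahn, Peter, Pop and Wiedemann proved that this free boundary problem has a unique weak solution and that it homogenises to a transport equation coupled to Darcy's law and to an ordinary differential equation for the local radius. We give a short and self-contained proof of both theorems. Existence and uniqueness follow from a single contraction. In terms of the pulled-back flux, the radii drop out of the pressure term, and one lemma on the divergence in a fixed domain gives the solvability of the Stokes problem together with the bounds and the compactness of the pressure. The concentration converges strongly by an argument on weak limits of products. We also show that the strong convergence of the pressure fails for forces oscillating in time, and we prove it under a hypothesis which excludes them.
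\end{abstract}

\paragraph{MSC2020 subject classification:} 35B27, 35K57, 35R35, 76M50, 76S05

\section{Introduction}
Precipitation, dissolution and biofilm growth change the size of the grains in a porous medium. The new geometry alters the flow, the flow alters the supply of solute, and the solute in turn drives the grains. Gahn, Peter, Pop and Wiedemann \cite{GPPW,GPPW25} analysed a pore-scale model of this feedback in which each cell of size $\e$ contains one spherical grain. They showed that the model is uniquely solvable and identified its limit as $\e\to0$. The purpose of this paper is to prove these two results by simpler means. One of the convergences asserted in \cite{GPPW} needs an additional hypothesis, see Remark~\ref{rem:compare}. Numbers of statements in \cite{GPPW}, and comments on their wording, refer to the preprint of April 2024.

\paragraph{Literature overview}
Effective models for precipitation with a moving interface were first obtained by formal expansions, see for instance \cite{vN}. The rigorous theory pulls the equations back to a periodic domain \cite{Peter,Wi}. In this way, reaction and diffusion coupled to spherical grains were homogenised in \cite{GP,WP23}, and Stokes flow in a prescribed evolving geometry in \cite{WP24}. The proof in \cite{GPPW} builds on these three papers. More recently, Eden and H\"ofer \cite{EH} treated grains that are much smaller than their distance, using Banach's fixed-point theorem and a relative energy. Their regime does not include the present one.

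The pressure in a fixed perforated domain is classically controlled by the restriction operator of Tartar \cite{Tartar} and Allaire \cite{Al89}; see \cite{Loz} for a recent treatment under weak assumptions on the geometry. Its splitting into a part bounded in $H^1$ and a part of order $\e$ in $L^2$ was used by Masmoudi \cite{Mas}. Our Lemma~\ref{lem:div} is a version of this splitting for a stress condition on the outer boundary. The argument on weak limits of products is of the type found in \cite[Lemma~5.1]{PLL} and \cite{Moussa}. The features of the present proof are the following.

\medskip\noindent\textbf{Highlights}
\begin{itemize}[nosep]
\item Existence and uniqueness on the whole time interval from one contraction
\item One pressure lemma, in which the radii do not appear
\item Strong convergence of the concentration without estimates for translations
\item Darcy's law without a microscopic pressure or a two-pressure system
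\end{itemize}

\paragraph{Content of the paper}
In \cite{GPPW}, existence is obtained from Schaefer's theorem in a fractional Sobolev space. Uniqueness is proved separately, from an estimate in \cite{GP} and a perturbation lemma for saddle-point problems. The Stokes estimates and the compactness of the pressure are taken from \cite{WP24}, where they rest on a Korn inequality with variable coefficients. The limit passage uses two compactness arguments of Kolmogorov type and a two-pressure decomposition. None of these steps is needed here.

We work instead with the unknowns $U=Ju$ and $b=Aw$, where $u$ is the concentration, $w$ is the fluid velocity relative to the moving coordinates, and $J$ and $A$ are the determinant and the adjugate of the deformation gradient. Then the time derivative, the divergence and the pressure term all have constant coefficients. The transport equation becomes a standard linear evolution equation for $U$, whose energy estimate gives the contraction. The Stokes equations see the geometry only through a bilinear form on the unit cell, which depends on one real parameter and is coercive by the ordinary Korn inequality.

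Several ingredients are kept from the earlier work. The transformation and the cancellation of the advective term in the level-set estimate are those of \cite{GPPW}, where test functions of the form $A^{-1}\eta$ also appear. The comparison of the microscopic and macroscopic equations for the radii is from \cite{WP23}. We prove what we need of these. Apart from textbook analysis, the only results quoted are the classical ones listed in the appendices.

Section~\ref{sec:micro} introduces the model and Section~\ref{sec:main} states the results. Existence and uniqueness are proved in Section~\ref{sec:exist}, the uniform bounds in Section~\ref{sec:apriori}, and the convergence in Section~\ref{sec:limit}.

\paragraph{Basic notations}
We write $S=(0,T)$, $\partial v$ for the Jacobian matrix of $v$, $e(v)=\sym\partial v$, and $\|\cdot\|_G$ for the norm of $L^2(G)$. The space $H^1_0(\Omega)$ is normed by $\|\nabla\cdot\|_\Omega$, and $H^{-1}(\Omega)$ carries the dual norm. Constants $c,C>0$ are independent of $\e$, of time and of the radii, whereas $C_\e$ may depend on $\e$. The unfolding operator is $\T v(t,x,y)=v(t,\e[x/\e]+\e y)$, where $[x]$ and $\{x\}$ denote the integer and fractional parts of $x$. Weak (strong) two-scale convergence of $v_\e$ means weak (strong) convergence of $\T v_\e$, see Appendix~\ref{app:unfold}.

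\section{The microscopic model}\label{sec:micro}

\subsection{The model in the evolving domain}
Let $n\in\{2,3,4\}$, let $\Omega\subset\R^n$ be an open axis-parallel box with integer vertices, and let $\e\to0$ along a sequence with $\e^{-1}\in\mathbb N$. Then $\Omega$ is tiled by cells $\e(k+Y)$, where $k\in\mathbb Z^n$ and $Y=(0,1)^n$. Fix $I=[\rmin,\rmax]\subset(0,\frac12)$. A \emph{radius field} is a function $\Omega\to I$ that is constant on each cell. For fixed $\e$, it is a finite vector, and we denote its maximum norm by $|\cdot|_\infty$.

At time $t$, each cell contains a concentric ball of radius $R_\e=\e r_\e$, where $r_\e(t)$ is a radius field. Let $\Oe(t)$ be the complement of the closed balls in $\Omega$, let $\Ge(t)$ be the union of their surfaces, and let $\nu$ be the outer normal of $\Oe(t)$. The concentration, the velocity and the pressure satisfy
\begin{align*}
\partial_tu_\e-\dv(D\nabla u_\e-u_\e v_\e)=f(u_\e),\quad -\e^2\dv e(v_\e)+\nabla p_\e=h_\e,\quad \dv v_\e&=0&&\text{in }\Oe(t),\\
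-D\nabla u_\e\cdot\nu=\e\rho\,g(u_\e,r_\e),\quad v_\e+\e\,\partial_tr_\e\,\nu&=0&&\text{on }\Ge(t),\\
(p_\e-\pb)\nu=\e^2e(v_\e)\nu,\quad u_\e&=0&&\text{on }\partial\Omega.
\end{align*}
In each cell, $\partial_tr_\e$ is the mean of $g(u_\e,r_\e)$ over the surface of the grain.

\subsection{The model on the fixed domain}
Let $B_r$ be the ball of radius $r$ about the centre $y_c$ of $Y$. Put $Y^*_r=Y\setminus\overline{B_r}$, $Y^*=Y^*_{\rmax}$ and $\Gamma=\partial B_{\rmax}$. The fixed domain $\Oe$ and its inner boundary $\Ge$ correspond to the radius field $r\equiv\rmax$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\rmax]$ and $\chi=0$ on $[\frac12(\rmax+\frac12),\infty)$. For $r\in I$ and $y\in\overline{Y^*}$, set
\begin{gather*}
\psi[r](y)=y+(r-\rmax)\,\chi(|y-y_c|)\,\frac{y-y_c}{|y-y_c|},\\
F[r]=\partial_y\psi[r],\qquad J[r]=\det F[r],\qquad A[r]=J[r]F[r]^{-1},\qquad D[r]=A[r]\,D\,F[r]^{-\top}.
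\end{gather*}
By Lemma~\ref{lem:cell} below, $\psi_\e=\e[x/\e]+\e\psi[r_\e](\{x/\e\})$ maps $\Oe$ onto $\Oe(t)$. For each coefficient $\Xi\in\{F,J,A,D\}$, we put $\Xi_\e(t,x)=\Xi[r_\e(t,x)](\{x/\e\})$. The transformed symmetric gradients are $e_\e(v)=\sym(\partial v\,F_\e^{-1})$ and $e[r](v)=\sym(\partial_yv\,F[r]^{-1})$.

From now on all unknowns are pulled back to $\Oe$, and we use $w_\e=v_\e-\partial_t\psi_\e$ and $q_\e=p_\e-\pb$. As in \cite{GPPW}, $h_\e$ and $\pb$ are prescribed in the fixed coordinates.

\subsection{The weak formulation}
Let $V=\{\phi\in H^1(\Oe):\phi=0\text{ on }\partial\Omega\}$ with the $H^1$-norm, and let $W=\{\eta\in H^1(\Oe)^n:\eta=0\text{ on }\Ge\}$ with
\[
\|\eta\|_W^2=\|\eta\|_\Oe^2+\e^2\|\partial\eta\|_\Oe^2=\|\T\eta\|^2_{L^2(\Omega;H^1(Y^*))}.
\]

\begin{definition}\label{def:micro}
A \emph{weak solution of the microscopic model} consists of a Lipschitz curve $r_\e$ of radius fields and of functions $u_\e\in L^2(S;V)$, $w_\e\in L^2(S;W)$, $q_\e\in L^2(S\times\Oe)$ with $\partial_t(J_\e u_\e)\in L^2(S;V')$, such that $(u_\e,r_\e)(0)=(u_\e^\ini,r_\e^\ini)$ and, for all $\phi\in V$, $\eta\in W$ and almost every $t$,
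\begin{subequations}
\begin{gather}
\langle\partial_t(J_\e u_\e),\phi\rangle+\int_\Oe(D_\e\nabla u_\e-u_\e A_\e w_\e)\cdot\nabla\phi=\int_\Oe J_\e f(u_\e)\phi-\e\rho\int_\Ge J_\e g(u_\e,r_\e)\phi,\label{eq:u}\\
\partial_tr_\e=\fint_\Gamma g(\T u_\e,r_\e)\dd\sigma_y,\label{eq:r}\\
\e^2\int_\Oe J_\e e_\e(w_\e+\partial_t\psi_\e):e_\e(\eta)-\int_\Oe q_\e\dv(A_\e\eta)=\int_\Oe(J_\e h_\e-A_\e^\top\nabla\pb)\cdot\eta,\label{eq:w}\\
\dv(A_\e w_\e)=-\partial_tJ_\e.\label{eq:divw}
\end{gather}
\end{subequations}
\end{definition}

\noindent\textbf{Assumptions on the data.} These are the assumptions of \cite{GPPW}.
\begin{enumerate}[label=(A\arabic*),nosep]
\item\label{A:g} $g:\R^2\to\R$ is Lipschitz and $|g|\le C_g$. Moreover, $g(u,r)\ge0$ for $r\le\rmin$ and $g(u,r)\le0$ for $r\ge\rmax$.
\item $\|u_\e^\ini\|_{L^\infty(\Oe)}\le C$, and $\T u_\e^\ini\wto u^\ini$ in $L^2(\Omega\times Y^*)$ for some $u^\ini\in L^2(\Omega)$.
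\item The $r_\e^\ini$ are radius fields, and $r_\e^\ini\to R_0^\ini$ in $L^2(\Omega)$.
\item $f:\R\to\R$ is Lipschitz. We fix $C_f>0$ with $|f(u)|\le C_f(1+|u|)$.
\item\label{A:h} $h_\e\in L^\infty(S;L^2(\Oe)^n)$, and $\T h_\e\wto h_0$ in $L^m(S;L^2(\Omega\times Y^*)^n)$ for all $m<\infty$, where $h_0\in L^\infty(S;L^2(\Omega)^n)$.
\item $\pb\in L^\infty(S;H^1(\Omega))$; this is an extension of the boundary pressure.
\item $D$ is a symmetric positive definite matrix, and $\rho\in\R$.
\end{enumerate}

\subsection{Properties of the domain transformation}
For $\zeta,\eta\in H^1(Y^*)^n$, define the cell form
\[
a[r](\zeta,\eta)=\int_{Y^*}J[r]\;e[r]\big(A[r]^{-1}\zeta\big):e[r]\big(A[r]^{-1}\eta\big)\dd y .
\]

\begin{lemma}\label{lem:cell}
\begin{enumerate}[label=(\roman*),nosep]
\item $\psi[r]$ is a diffeomorphism of $\overline{Y^*}$ onto $\overline{Y^*_r}$ and equals the identity near $\partial Y$. The coefficients $F,J,A,D$ and their inverses are smooth on $I\times\overline{Y^*}$. Moreover, $J[r]\ge c$, $D[r]\ge c$, $\int_{Y^*}J[r]=|Y^*_r|$ and $\int_\Gamma J[r]=|\partial B_r|$.
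\item $a[r]$ is a bounded symmetric form which depends Lipschitz-continuously on $r\in I$. If $\zeta=0$ on $\Gamma$, then $a[r](\zeta,\zeta)\ge c\|\zeta\|^2_{H^1(Y^*)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the distance $\lambda$ from $y_c$, the map acts by $\alpha(\lambda)=\lambda+(r-\rmax)\chi(\lambda)$, so that $J[r]=\alpha'(\alpha/\lambda)^{n-1}$. We have $\alpha'\ge1$, $\alpha(\rmax)=r$, $\alpha'(\rmax)=1$, and $\alpha(\lambda)=\lambda$ where $\chi$ vanishes. With the compactness of $I\times\overline{Y^*}$, this gives (i) and the first sentence of (ii).

If $\zeta=0$ on $\Gamma$, extend $v=(A[r]^{-1}\zeta)\circ\psi[r]^{-1}$ by zero to $Y$. Then $a[r](\zeta,\zeta)=\|e(v)\|_Y^2$, and $v$ vanishes on the fixed ball $B_{\rmin}$. Korn's inequality \ref{T:korn} gives $\|e(v)\|_Y\ge c\|v\|_{H^1(Y)}\ge c\|\zeta\|_{H^1(Y^*)}$.
\end{proof}

Each $\Xi[r]$ is constant near $\partial Y$. Hence $\Xi_\e$ is smooth in $x$, and for fixed $\e$ it depends smoothly, in $C^1(\overline\Oe)$, on the finitely many radii. Furthermore,
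\begin{equation}\label{eq:coef}
\T\Xi_\e=\Xi[r_\e],\qquad \T\partial_tJ_\e=\partial_tr_\e\,\partial_rJ[r_\e],\qquad \T\partial_t\psi_\e=\e\,\partial_tr_\e\,\partial_r\psi[r_\e].
\end{equation}
Multiplication by $A_\e$ is an isomorphism of $W$. We introduce the \emph{flux} $b_\e=A_\e w_\e$ and replace $\eta$ by $A_\e^{-1}\eta$ in \eqref{eq:w}. With $\gamma[r]=A[r]\partial_r\psi[r]$, equations \eqref{eq:w}--\eqref{eq:divw} are then equivalent to
\begin{equation}\label{eq:flux}
\begin{gathered}
\int_\Omega a[r_\e]\big(\T b_\e+\e\,\partial_tr_\e\,\gamma[r_\e],\T\eta\big)\dd x-\int_\Oe q_\e\dv\eta=\int_\Oe(F_\e^\top h_\e-\nabla\pb)\cdot\eta\qquad(\eta\in W),\\
\dv b_\e=-\partial_tJ_\e .
\end{gathered}
\end{equation}

\section{Main results and macroscopic model}\label{sec:main}

\begin{theorem}\label{thm:exist}
For every $\e$, the microscopic model has exactly one weak solution.
\end{theorem}

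To describe the limit, let $Z=\{\zeta\in H^1_\per(Y^*)^n:\dv\zeta=0,\ \zeta=0\text{ on }\Gamma\}$. By the Lax--Milgram lemma, there are unique $\omega_i[r]\in H^1_\per(Y^*)/\R$ and $\zeta_i[r]\in Z$, Lipschitz in $r\in I$, such that
\begin{equation}\label{eq:cellpb}
\int_{Y^*}D[r](e_i+\nabla\omega_i)\cdot\nabla\omega=0\quad(\omega\in H^1_\per(Y^*)),\qquad a[r](\zeta_i,\zeta)=\int_{Y^*}e_i\cdot\zeta\quad(\zeta\in Z).
\end{equation}
The effective diffusivity and the permeability are the symmetric matrices
\[
D^*_{ij}[r]=\int_{Y^*}D[r](e_i+\nabla\omega_i)\cdot(e_j+\nabla\omega_j),\qquad K^*_{ij}[r]=a[r](\zeta_i,\zeta_j)=\int_{Y^*}e_i\cdot\zeta_j .
\]
Section~\ref{sec:back} shows that they are the usual coefficients of the cell $Y^*_r$. With the porosity $\theta=|Y^*_{R_0}|$, for which $\partial_t\theta=-|\partial B_{R_0}|\,\partial_tR_0$, the macroscopic model in $S\times\Omega$ reads
\begin{subequations}\label{eq:macro}
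\begin{gather}
\partial_t(\theta u_0)-\dv\big(D^*[R_0]\nabla u_0-u_0v^*\big)=\theta f(u_0)+\rho\,\partial_t\theta,\qquad(\theta u_0)(0)=\theta(0)u^\ini,\label{eq:macro-u}\\
\partial_tR_0=g(u_0,R_0),\qquad R_0(0)=R_0^\ini,\label{eq:macro-r}\\
v^*=K^*[R_0](h_0-\nabla p_0),\qquad\dv v^*=-\partial_t\theta,\label{eq:macro-p}
\end{gather}
\end{subequations}
with $u_0=0$ and $p_0=\pb$ on $\partial\Omega$.

\begin{definition}
A \emph{weak solution of the macroscopic model} is a triple $(u_0,R_0,p_0)$, where $R_0$ has values in $I$, such that
\begin{gather*}
u_0\in L^2(S;H^1_0(\Omega)),\qquad\partial_t(\theta u_0)\in L^2(S;H^{-1}(\Omega)),\\
\partial_tR_0\in L^\infty(S\times\Omega),\qquad p_0-\pb\in L^\infty(S;H^1_0(\Omega)),
\end{gather*}
\eqref{eq:macro-r} holds almost everywhere, and \eqref{eq:macro-u} and \eqref{eq:macro-p} hold in $H^{-1}(\Omega)$ for almost every $t$.
\end{definition}

Let $\tilde u_\e=E_\e u_\e$ be the extension from \ref{T:ext}. Let $Q_\e$ be the extension of $q_\e$ to $\Omega$ which, in each grain, equals the mean of $q_\e$ over the pore space of the same cell. We write $\Xi_0=\Xi[R_0]$ and $e_0=e[R_0]$.

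\begin{theorem}\label{thm:hom}
There are a subsequence and a weak solution $(u_0,R_0,p_0)$ of the macroscopic model, with $u_0\in L^\infty(S\times\Omega)$, such that the following holds for all $m\in[1,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item $\tilde u_\e\to u_0$ in $L^2(S\times\Omega)$, and $u_\e\to u_0$ strongly two-scale in $L^2$, both in $\Oe$ and on $\Ge$. Moreover, $\nabla u_\e$ converges weakly two-scale in $L^2$ to $\nabla u_0+\nabla_yu_1$, where $u_1\in L^2(S\times\Omega;H^1_\per(Y^*)/\R)$.
\item $r_\e\to R_0$ and $\partial_tr_\e\to\partial_tR_0$ in $L^m(S\times\Omega)$, and strongly two-scale in $\Omega$ and on $\Ge$.
\item There is $w_0\in L^\infty(S;L^2(\Omega;H^1_\per(Y^*)^n))$ with $w_0=0$ on $\Gamma$, $\dv_y(A_0w_0)=0$ and $\int_{Y^*}A_0w_0=v^*$, such that $w_\e$, $\e\nabla w_\e$ and $\e e_\e(w_\e)$ converge weakly two-scale in $L^m(S;L^2)$ to $w_0$, $\nabla_yw_0$ and $e_0(w_0)$.
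\item $Q_\e+\pb\wto p_0$ in $L^m(S;L^2(\Omega))$. The convergence is strong if
\begin{equation}\label{eq:hpt}
\T h_\e(t)\wto h_0(t)\quad\text{in }L^2(\Omega\times Y^*)^n\quad\text{for almost every }t .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
These are Theorems~3.1 and~3.4 of \cite{GPPW}, with the convergences of Proposition~6.3 there written out. We depart from the printed text in three places.
\begin{enumerate}[label=(\roman*)]
\item The factor $\e$ in front of $\rho$ in \eqref{eq:u} is omitted there. It is needed because $|\Ge|\sim\e^{-1}$, it is used in the estimates of \cite{GPPW}, and it is present in \cite{WP23}. For fixed $\e$, it only renames $\rho$.
\item Our signs in $\dv v^*=-\partial_t\theta$ and $\partial_t\theta=-|\partial B_{R_0}|\partial_tR_0$ are those derived in Section~6 of \cite{GPPW}. Section~3 there prints the opposite ones.
\item Strong convergence of $Q_\e$ is asserted there under \ref{A:h} alone, and this is false. Take $g=0$, $\pb=0$, $r^\ini_\e=\rmax$ and $h_\e=\sin(t/\e)\nabla\phi$ with $0\ne\phi\in C_c^\infty(\Omega)$. Then \ref{A:h} holds with $h_0=0$, and $w_\e=0$, $q_\e=\sin(t/\e)\phi$. So $Q_\e\wto0$, but no subsequence converges strongly. Condition \eqref{eq:hpt} is the one assumed in \cite{WP24}, from which \cite{GPPW} quotes this convergence. It holds for a fixed force and, along a subsequence, whenever $h_\e$ converges strongly two-scale.
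\end{enumerate}
\end{remark}

\section{Existence and uniqueness for the microscopic model}\label{sec:exist}

\subsection{The Stokes problem for given radii}
For $q\in L^2(\Oe)$, put $N(q)=\sup\{\int_\Oe q\dv\eta:\eta\in W,\ \|\eta\|_W\le1\}$. The next lemma contains everything we need about the pressure.

\begin{lemma}\label{lem:div}
\begin{enumerate}[label=(\roman*),nosep]
\item For every $s\in L^2(\Oe)$, extended by zero to $\Omega$, there is $\eta\in W$ with
\[
\dv\eta=s,\qquad\|\eta\|_W\le C\big(\|s\|_{H^{-1}(\Omega)}+\e\|s\|_\Oe\big).
\]
\item There is a bounded linear map $L^2(\Oe)\to H^1_0(\Omega)$, $q\mapsto\hat q$, such that
\[
\|\nabla\hat q\|_\Omega+\e^{-1}\|q-\hat q\|_\Oe\le CN(q).
\]
In particular, $\|q\|_\Oe\le CN(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Phi\in H^1_0(\Omega)$ solve $\Delta\Phi=s$. Expansion in sine functions on the box $\Omega$ shows that $\Phi\in H^2(\Omega)$, $\|\nabla^2\Phi\|_\Omega=\|s\|_\Oe$ and $\|\nabla\Phi\|_\Omega=\|s\|_{H^{-1}}$. The field $\eta^0=\big(1-\chi(|\{x/\e\}-y_c|)\big)\nabla\Phi$ therefore lies in $W$ and obeys the required bound.

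This field vanishes on $\Ge$ and equals $\nabla\Phi$ near the boundary of each cell. By Gauss's theorem, $s-\dv\eta^0$ has mean zero in each perforated cell $\e(k+Y^*)$. The rescaled form of \ref{T:bog} gives $\eta^1$, vanishing on the boundary of each perforated cell, with $\dv\eta^1=s-\dv\eta^0$ and
\[
\|\eta^1\|_W\le C\e\|s-\dv\eta^0\|_\Oe\le C\big(\e\|s\|_\Oe+\|\eta^0\|_W\big).
\]
Take $\eta=\eta^0+\eta^1$.

(ii) Define $\hat q\in H^1_0(\Omega)$ by the Lax--Milgram lemma through
\[
\e^2\int_\Omega\nabla\hat q\cdot\nabla\phi=\int_\Oe(q-\hat q)\phi\qquad(\phi\in H^1_0(\Omega)),
\]
and let $s=q-\hat q$ in $\Oe$. Then $\|s\|_{H^{-1}}=\e^2\|\nabla\hat q\|_\Omega$. With $\eta$ from (i), we obtain
\[
\|s\|_\Oe^2+\e^2\|\nabla\hat q\|_\Omega^2=\int_\Oe qs=\int_\Oe q\dv\eta\le C\e N(q)\big(\e\|\nabla\hat q\|_\Omega+\|s\|_\Oe\big).\qedhere
\]
\end{proof}

We call a Lipschitz curve $r$ of radius fields \emph{admissible} if $|\partial_tr|\le C_g$. Given two objects with superscripts $1$ and $2$, we denote their difference by the prefix $\delta$.

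\begin{lemma}\label{lem:stokes}
For admissible $r$ in place of $r_\e$, problem \eqref{eq:flux} has a unique solution $(b,q)\in W\times L^2(\Oe)$ for almost every $t$. It is measurable in $t$ and satisfies
\begin{equation}\label{eq:stokesbd}
\|b\|_W+N(q)\le C\big(1+\|h_\e(t)\|_\Oe\big).
\end{equation}
For two admissible curves, $\|\delta b\|_W\le C_\e\big(|\delta r|_\infty+|\partial_t\delta r|_\infty\big)$ for almost every $t$.
\end{lemma}

\begin{proof}
At a fixed time, \eqref{eq:flux} has the form
\[
\int_\Omega a[r](\T b,\T\eta)\dd x-\int_\Oe q\dv\eta=\ell(\eta)\quad(\eta\in W),\qquad\dv b=s,
\]
with $\|\ell\|_{W'}+\|s\|_\Oe\le C(1+\|h_\e(t)\|_\Oe)$. By Lemma~\ref{lem:cell}, the first term is a bounded coercive form on $W$ with uniform constants. We subtract from $b$ the field given by Lemma~\ref{lem:div}(i) and apply the Lax--Milgram lemma on the kernel of $\dv$. This determines $b$. The residual functional vanishes on that kernel, and $\dv:W\to L^2(\Oe)$ is onto. Hence the residual equals $\int_\Oe q\dv\eta$ for a unique $q$, and its norm is $N(q)$. Thus, for arbitrary $\ell$ and $s$,
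\[
\|b\|_W+N(q)\le C\big(\|\ell\|_{W'}+\|s\|_\Oe\big).
\]
The difference of two solutions solves the problem for $r^1$ with the data $\delta\ell-\int_\Omega(a[r^1]-a[r^2])(\T b^2,\T\,\cdot\,)$ and $\delta s$. So $(b,q)$ depends continuously on $(r,\ell,s)$ and is measurable in $t$. Since $h_\e\in L^\infty(S;L^2)$, these data are bounded by $C_\e(|\delta r|_\infty+|\partial_t\delta r|_\infty)$, which gives the last assertion.
\end{proof}

\subsection{Construction of the fixed-point operator}
In the rest of this section, $\e$ is fixed. Let $\HH=L^2(\Oe)\times L^2(\Ge)$. We regard its elements as functions on $\Oe\cup\Ge$, and we embed $V$ into $\HH$ by taking traces. Given $\bar u\in L^2(S;\HH)$, we define $u=\mathcal F\bar u$ in three steps.

First, let $r$ solve \eqref{eq:r} with $\bar u$ in place of $u_\e$ and with $r(0)=r^\ini_\e$. In each cell, this is a scalar equation whose right-hand side is bounded by $C_g$, measurable in $t$ and Lipschitz in $r$. It has a unique solution, which stays in $I$ by the sign conditions in \ref{A:g}. So $r$ is admissible.

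Second, let $b$ be the flux from Lemma~\ref{lem:stokes}. Since $n\le4$, we have $\|b(t)\|_{L^4(\Oe)}\le C_\e$.

Third, with coefficients built from $r$, let $u$ solve $u(0)=u^\ini_\e$ and
\begin{equation}\label{eq:lin}
\langle\partial_t(J_\e u),\phi\rangle+\int_\Oe(D_\e\nabla u-ub)\cdot\nabla\phi=\int_\Oe J_\e f(\bar u)\phi-\e\rho\int_\Ge J_\e g(\bar u,r)\phi=:\langle L,\phi\rangle\qquad(\phi\in V).
\end{equation}
For $U=J_\e u$, this reads $\partial_tU+\mathcal AU=L$, where $L\in L^2(S;V')$ and
\[
\langle\mathcal AU,\phi\rangle=\int_\Oe\big(D_\e\nabla(U/J_\e)-Ub/J_\e\big)\cdot\nabla\phi .
\]
The embedding $V\subset L^4(\Oe)$ shows that $\mathcal A:V\to V'$ is bounded by $C_\e$. Since $b=0$ on $\Ge$, $U=0$ on $\partial\Omega$ and $|\dv(b/J_\e)|\le C_\e(1+|b|)$,
\[
\Big|\int_\Oe\frac{Ub}{J_\e}\cdot\nabla U\Big|=\frac12\Big|\int_\Oe U^2\dv\frac b{J_\e}\Big|\le C_\e\|U\|_\Oe\|U\|_{L^4(\Oe)}.
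\]
Hence $\langle\mathcal AU,U\rangle\ge c\|U\|_V^2-C_\e\|U\|_\Oe^2$, and Lions's theorem \ref{T:lions} applies with constants independent of $\bar u$. Thus $\mathcal F$ is well defined on $L^2(S;\HH)$. As each of the three steps has a unique solution, the weak solutions of Definition~\ref{def:micro} correspond one-to-one to the fixed points of $\mathcal F$.

\subsection{Proof of Theorem~\ref{thm:exist}}
We use Lemma~\ref{lem:max} below, which concerns only the linear problem \eqref{eq:lin}. With its constant $C_0\ge1$, define the closed set
\[
X=\big\{\bar u\in L^2(S;\HH):|\bar u|\le2C_0\mathrm e^{4C_ft}\text{ a.e. in }S\times\Oe\big\}.
\]
For $\bar u\in X$, we have $|f(\bar u)|\le4C_fC_0\mathrm e^{4C_ft}$. Lemma~\ref{lem:max} gives $|\mathcal F\bar u|\le C_0+C_0\mathrm e^{4C_ft}$, so $\mathcal F(X)\subset X$. It also gives
\begin{equation}\label{eq:Xbd}
\|\mathcal F\bar u\|_{L^\infty(S\times\Oe)}+\|\mathcal F\bar u\|_{L^2(S;V)}\le C\qquad(\bar u\in X).
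\end{equation}

Now let $\bar u^1\in L^2(S;\HH)$ be arbitrary, let $\bar u^2\in X$, and put $d(t)=\int_0^t\|\delta\bar u\|_\HH^2$. From $|\partial_t\delta r|_\infty\le C_\e(|\delta r|_\infty+\|\delta\bar u\|_\HH)$ and Gronwall's inequality,
\begin{equation}\label{eq:dr}
\sup_{[0,t]}|\delta r|_\infty^2+\int_0^t|\partial_t\delta r|_\infty^2\le C_\e d(t).
\end{equation}
The difference $\delta U$ vanishes at $t=0$ and solves
\[
\partial_t\delta U+\mathcal A^1\delta U=\delta L-(\mathcal A^1-\mathcal A^2)U^2,
\]
where the superscripts are indices. The functions $f(\bar u^2)$ and $U^2$ are bounded. By the smooth dependence of the coefficients on the radii and by Lemma~\ref{lem:stokes}, the right-hand side is bounded in $V'$ by
\[
C_\e\Big(\|\delta\bar u\|_\HH+|\partial_t\delta r|_\infty+|\delta r|_\infty\big(1+\|U^2\|_V\big)\Big).
\]
By \eqref{eq:Xbd} and \eqref{eq:dr}, the square of this has integral at most $C_\e d(t)$ over $(0,t)$. We apply the estimate of \ref{T:lions} to $\delta U$ and write $\delta u=\delta U/J_\e^1+U^2\,\delta(1/J_\e)$. Using \eqref{eq:Xbd} and \eqref{eq:dr} once more, we find
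\[
\|\delta u(t)\|_\Oe^2+\int_0^t\|\delta u\|_V^2\le C_\e d(t).
\]
The trace inequality $\|v\|_\HH^2\le C_\e\|v\|_\Oe\|v\|_V$ from \ref{T:trace} now yields
\[
\int_0^t\|\delta u\|_\HH^2\le C_\e\Big(\int_0^td(\tau)\dd\tau\Big)^{1/2}d(t)^{1/2}.
\]
In the equivalent norm $\|v\|_\kappa^2=\sup_t\mathrm e^{-\kappa t}\int_0^t\|v\|_\HH^2$ of Bielecki type, this implies $\|\delta u\|_\kappa^2\le C_\e\kappa^{-1/2}\|\delta\bar u\|_\kappa^2$. For large $\kappa$, therefore,
\[
\|\mathcal F\bar u^1-\mathcal F\bar u^2\|_\kappa\le\tfrac12\|\bar u^1-\bar u^2\|_\kappa\qquad(\bar u^1\in L^2(S;\HH),\ \bar u^2\in X).
\]
Banach's theorem gives a fixed point in $X$. Since $\bar u^1$ is unrestricted, the same inequality shows that there is no other fixed point in $L^2(S;\HH)$.\qed

\section{A priori estimates for the microscopic solution}\label{sec:apriori}
The following bound is obtained by Stampacchia's method \cite{St}. It does not depend on the size of the flux.

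\begin{lemma}\label{lem:max}
Let $u$ solve \eqref{eq:lin}, and suppose that $|f(\bar u)|\le\beta(t)$ in $S\times\Oe$ with $\beta\in L^\infty(S)$. Then
\[
|u(t,x)|\le C_0+\int_0^t\beta\quad\text{a.e.},\qquad\|\nabla u\|_{S\times\Oe}\le C\big(1+\|\beta\|_{L^\infty(S)}\big),
\]
where $C_0\ge1$ and $C$ are independent of $\e$, $\bar u$ and $\beta$.
\end{lemma}

\begin{proof}
Let $k=k(t)\ge0$ be Lipschitz. Put $z=(u-k)^+\in L^2(S;V)$ and $G=\frac12z^2+kz$. Then
\[
\int_0^t\langle\partial_t(J_\e u),z\rangle=\frac12\Big[\int_\Oe J_\e z^2\Big]_0^t+\int_0^t\!\!\int_\Oe\big(J_\e k'z+G\,\partial_tJ_\e\big).
\]
For $u\in C^1([0,T];V)$, this is the product rule. It extends by density to $L^2(S;V)\cap H^1(S;V')$, because $u\mapsto z$ is continuous in $L^2(S;V)$ and in $C([0,T];L^2(\Oe))$. The solution $u=U/J_\e$ belongs to this space since $1/J_\e\in W^{1,\infty}(S;C^1(\overline\Oe))$.

As $u\nabla z=\nabla G$, $G=0$ on $\partial\Omega$ and $b=0$ on $\Ge$, the advective term is
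\[
-\int_\Oe ub\cdot\nabla z=\int_\Oe G\dv b=-\int_\Oe G\,\partial_tJ_\e .
\]
The two terms with $G$ cancel. By \ref{T:trace}, the surface term is at most $\int_\Oe(C_1J_\e z+C|\nabla z|)$ for a constant $C_1$. Testing \eqref{eq:lin} with $z$ therefore gives
\begin{equation}\label{eq:level}
\frac12\Big[\int_\Oe J_\e z^2\Big]_0^t+c\int_0^t\|\nabla z\|_\Oe^2\le\int_0^t\!\!\int_\Oe\big(J_\e(\beta+C_1-k')z+C|\nabla z|\big).
\end{equation}

For $l\ge0$, choose $k(t)=l+\|u^\ini_\e\|_{L^\infty}+\int_0^t(\beta+C_1)$, and let $\mu(l)$ be the measure of $\{z>0\}\subset S\times\Oe$. Then $z(0)=0$, and Young's inequality gives $\sup_t\|z\|_\Oe^2+\|\nabla z\|^2_{S\times\Oe}\le C\mu(l)$. For $l'>l$, the uniform Sobolev inequality in \ref{T:ext} implies
\[
(l'-l)^3\mu(l')\le\int_S\int_\Oe z^3\le\sup_t\|z\|_\Oe\int_S\|z\|^2_{L^4(\Oe)}\le C_2\,\mu(l)^{3/2}.
\]
Let $\Lambda^3=512\,C_2(T|\Omega|)^{1/2}$ and $l_j=(1-2^{-j})\Lambda$. By induction, $\mu(l_j)\le64^{-j}T|\Omega|$, so $\mu(\Lambda)=0$. This is the upper bound for $u$. With it, \eqref{eq:level} for $k=0$ gives the bound for $\nabla u^+$. The same argument applies to $-u$.
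\end{proof}

Let $\theta_\e$ and $U_\e$ be the extensions of $J_\e$ and $J_\e u_\e$ by zero to $\Omega$, so that $U_\e=\theta_\e\tilde u_\e$.

\begin{corollary}\label{cor:bounds}
The sequence $\tilde u_\e$ is bounded in $L^2(S;H^1_0(\Omega))$. The sequences $\theta_\e$ and $U_\e$ are bounded in $L^\infty(S\times\Omega)\cap H^1(S;H^{-1}(\Omega))$. For almost every $t$,
\begin{equation}\label{eq:flowbd}
\|b_\e\|_W+\|\nabla\hat q_\e\|_\Omega+\e^{-1}\|Q_\e-\hat q_\e\|_\Omega\le C\big(1+\|h_\e(t)\|_\Oe\big),
\end{equation}
and the right-hand side is bounded in $L^m(S)$ for every $m<\infty$.
\end{corollary}

\begin{proof}
The bounds for $b_\e$, $\hat q_\e$ and $q_\e-\hat q_\e$ follow from \eqref{eq:stokesbd} and Lemma~\ref{lem:div}(ii). The Poincar\'e inequality $\|v-\fint_{Y^*}v\|_Y\le C\|\nabla v\|_Y$, applied to $\T\hat q_\e$, gives
\[
\|Q_\e-\hat q_\e\|_\Omega\le C\big(\|q_\e-\hat q_\e\|_\Oe+\e\|\nabla\hat q_\e\|_\Omega\big).
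\]
This proves \eqref{eq:flowbd}. Its right-hand side is bounded in $L^m(S)$ by \ref{A:h}. The bounds for $\tilde u_\e$ and the essential bound for $U_\e$ follow from \eqref{eq:Xbd}, and those for $\theta_\e$ from \eqref{eq:coef}. Finally, $u_\e b_\e$ is bounded in $L^2(S\times\Oe)$, so \eqref{eq:u} and \ref{T:trace} bound $\partial_tU_\e$ in $L^2(S;H^{-1}(\Omega))$.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:limit}

\subsection{Compactness of the concentration and the radii}

\begin{proposition}\label{prop:compact}
There are $u_0\in L^2(S;H^1_0(\Omega))\cap L^\infty(S\times\Omega)$ and a solution $R_0$ of \eqref{eq:macro-r} such that, along a subsequence, $\tilde u_\e\wto u_0$ in $L^2(S;H^1_0(\Omega))$ and
\[
\T\tilde u_\e\to u_0\ \text{ in }L^2(S\times\Omega;H^1(Y)),\qquad r_\e\to R_0\ \text{ in }H^1(S;L^2(\Omega)).
\]
Moreover, $U_\e\to\theta u_0$ in $C([0,T];H^{-1}(\Omega))$ and weakly in $H^1(S;H^{-1}(\Omega))$.
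\end{proposition}

\begin{proof}
The embedding $L^2(\Omega)\subset H^{-1}(\Omega)$ is compact. By Corollary~\ref{cor:bounds} and the Arzel\`a--Ascoli theorem, we may assume that $\theta_\e\to\bar\theta$ and $U_\e\to U_0$ in $C([0,T];H^{-1})$, weakly in $H^1(S;H^{-1})$ and weakly-$*$ in $L^\infty(S\times\Omega)$. We may also assume that $\tilde u_\e\wto u_0$ in $L^2(S;H^1_0)$.

For $\varphi\in C^\infty_c(S\times\Omega)$, the integral $\int U_\e\varphi=\int_S\langle\theta_\e,\varphi\tilde u_\e\rangle$ pairs a strongly convergent sequence with a weakly convergent one. Hence $U_0=\bar\theta u_0$. For the same reason, $\int U_\e\tilde u_\e\to\int U_0u_0$. With all integrals over $S\times\Omega$, it follows that
\[
c\|u_\e-u_0\|^2_{S\times\Oe}\le\int\theta_\e(\tilde u_\e-u_0)^2=\int U_\e\tilde u_\e-2\int U_\e u_0+\int\theta_\e u_0^2\longrightarrow(1-2+1)\int\bar\theta u_0^2=0 .
\]
Thus $\T u_\e\to u_0$ in $L^2(S\times\Omega\times Y^*)$, and $u_0$ is bounded. Since $\nabla_y\T\tilde u_\e=\e\T\nabla\tilde u_\e\to0$, the inequality $\|v\|_{H^1(Y)}\le C(\|v\|_{Y^*}+\|\nabla v\|_Y)$ gives the convergence in $L^2(S\times\Omega;H^1(Y))$. In particular, the traces on $\Gamma$ converge.

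Let $R_0$ be the solution of \eqref{eq:macro-r} for this $u_0$. By \eqref{eq:r},
\[
\|\partial_t(r_\e-R_0)\|_\Omega\le C\big(\|r_\e-R_0\|_\Omega+\|\T u_\e-u_0\|_{\Omega\times\Gamma}\big).
\]
As $r_\e^\ini\to R_0^\ini$, Gronwall's inequality gives $r_\e\to R_0$ in $H^1(S;L^2(\Omega))$. In particular, $R_0$ has values in $I$, and \eqref{eq:coef} shows that $\bar\theta=\int_{Y^*}J[R_0]=\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}
Assertion (i) follows from Proposition~\ref{prop:compact} and \ref{U:grad}. Assertion (ii) follows as well, because $r_\e$ and $\partial_tr_\e$ are bounded and unchanged by $\T$. By \eqref{eq:coef}, all unfolded coefficients and their $y$-derivatives are bounded and converge in measure. We may therefore multiply them with weakly convergent sequences, see \ref{U:prod}. We shall also use that
\begin{equation}\label{eq:orth}
\int_{Y^*}\zeta\cdot\nabla\omega=0\quad\text{and}\quad\int_{Y^*}F[r]\zeta=\int_{Y^*}\zeta\qquad(\zeta\in Z,\ \omega\in H^1_\per(Y^*)).
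\end{equation}
The first identity is Gauss's theorem. The second is the first, applied to the components of $\psi[r]-y$.

\medskip\noindent\emph{Step 1: Darcy's law.}
By \eqref{eq:flowbd} and \ref{U:eps}, applied to the zero extension of $b_\e$, we may assume that
\[
\T b_\e\wto b_0\ \text{ in }L^2(S\times\Omega;H^1(Y^*)^n),\qquad\hat q_\e\wto q_0\ \text{ in }L^2(S;H^1_0(\Omega)),
\]
where $b_0$ is periodic in $y$ and vanishes on $\Gamma$. Then $\T q_\e\wto q_0$ by \eqref{eq:flowbd} and \ref{U:grad}. Put $p_0=q_0+\pb$ and $v^*=\int_{Y^*}b_0$.

Since $\dv_y\T b_\e=-\e\T\partial_tJ_\e\to0$, we have $b_0(t,x)\in Z$. For $\varphi\in C_c^\infty(S\times\Omega)$, the identity $\int_S\int_\Oe b_\e\cdot\nabla\varphi=\int_S\int_\Oe\varphi\,\partial_tJ_\e$ gives $\dv v^*=-\partial_t\theta$ in the limit.

Next, test \eqref{eq:flux} with $\eta=\varphi\,\zeta(x/\e)$, where $\zeta\in Z$, and integrate in time. We have $\dv\eta=\nabla\varphi\cdot\zeta(x/\e)$ and $\T\eta\to\varphi\zeta$ in $L^\infty(S\times\Omega;H^1(Y^*)^n)$. The term with $\gamma$ is of order $\e$. Hence
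\[
\int_{S\times\Omega}\Big(\varphi\,a[R_0](b_0,\zeta)-q_0\nabla\varphi\cdot\int_{Y^*}\zeta\Big)=\int_{S\times\Omega}\varphi\int_{Y^*}(F_0^\top h_0-\nabla\pb)\cdot\zeta .
\]
We integrate the term with $q_0$ by parts and use \eqref{eq:orth}. As $Z$ is separable, we obtain for almost every $(t,x)$
\[
a[R_0](b_0,\zeta)=(h_0-\nabla p_0)\cdot\int_{Y^*}\zeta\qquad\text{for all }\zeta\in Z .
\]
Comparison with \eqref{eq:cellpb} gives
\begin{equation}\label{eq:b0}
b_0=\sum_{i=1}^n(h_0-\nabla p_0)_i\,\zeta_i[R_0],\qquad v^*=K^*[R_0](h_0-\nabla p_0).
\end{equation}
This proves \eqref{eq:macro-p}.

\medskip\noindent\emph{Step 2: Convergence of velocity and pressure.}
The matrix $K^*[r]$ is positive definite. Indeed, if $\xi\cdot K^*\xi=0$, then $\sum_i\xi_i\zeta_i=0$ by coercivity, so $\xi\cdot\int_{Y^*}\zeta=0$ for all $\zeta\in Z$. But $Z$ contains $\omega e_i$ for any smooth periodic $\omega\ge0$ that is independent of $y_i$ and supported in a tube avoiding $\overline{B_{\rmax}}$. Hence $\xi=0$. By continuity, $K^*[r]\ge c$ on $I$.

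Consequently, for almost every $t$, equation \eqref{eq:macro-p} determines $q_0(t)\in H^1_0(\Omega)$ uniquely, and $q_0\in L^\infty(S;H^1_0(\Omega))$. By \eqref{eq:b0}, $w_0=A_0^{-1}b_0$ has the properties stated in (iii). We have $\T w_\e=A[r_\e]^{-1}\T b_\e\wto w_0$ in $L^2(S\times\Omega;H^1(Y^*)^n)$ and $\T(\e e_\e(w_\e))=e[r_\e](\T w_\e)\wto e_0(w_0)$. Also $Q_\e\wto q_0$ in $L^2(S\times\Omega)$ by \eqref{eq:flowbd}. The bounds in $L^m(S)$ from Corollary~\ref{cor:bounds} extend these weak convergences to all time exponents $m<\infty$. This proves (iii) and the first part of (iv).

Now assume \eqref{eq:hpt}. After passing to a subsequence, $r_\e(t)\to R_0(t)$ and $\partial_tr_\e(t)\to\partial_tR_0(t)$ in $L^2(\Omega)$ for almost every $t$. Fix such a $t$ at which \eqref{eq:flux}, \eqref{eq:hpt} and \eqref{eq:flowbd} also hold. Then $b_\e(t)$ and $\hat q_\e(t)$ are bounded in $W$ and $H^1_0(\Omega)$. Step~1, with $\varphi\in C_c^\infty(\Omega)$ and without integration in time, shows that every weak cluster point of $\hat q_\e(t)$ solves \eqref{eq:macro-p} at time $t$. It therefore equals $q_0(t)$. Rellich's theorem and \eqref{eq:flowbd} give $Q_\e(t)\to q_0(t)$ in $L^2(\Omega)$. Since $\|Q_\e\|_\Omega$ is bounded in $L^{2m}(S)$, Vitali's theorem completes the proof of (iv).

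\medskip\noindent\emph{Step 3: The transport equation.}
The functions $\T u_\e$ are bounded and converge in measure. Hence
\[
\T(D_\e\nabla u_\e-u_\e b_\e)\wto j_0:=D_0(\nabla u_0+\nabla_yu_1)-u_0b_0\qquad\text{in }L^2(S\times\Omega\times Y^*)^n .
\]
Test \eqref{eq:u} with $\e\varphi\,\omega(x/\e)$, where $\varphi\in C_c^\infty(S\times\Omega)$ and $\omega$ is smooth and periodic. After moving the time derivative onto $\varphi$, every term is of order $\e$ except the one containing $\nabla_y\omega$. So $\int_{Y^*}j_0\cdot\nabla\omega=0$ almost everywhere. The term $u_0b_0$ drops out by \eqref{eq:orth}, and \eqref{eq:cellpb} gives
\[
u_1=\sum_{i=1}^n\partial_iu_0\,\omega_i[R_0],\qquad\int_{Y^*}j_0=D^*[R_0]\nabla u_0-u_0v^* .
\]
Finally, test \eqref{eq:u} with $\varphi$ itself. The time derivative converges to $\partial_t(\theta u_0)$ by Proposition~\ref{prop:compact}. By the strong convergence of $\T u_\e$ in $Y^*$ and on $\Gamma$, the right-hand side tends to
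\[
\int_{S\times\Omega}\varphi\Big(f(u_0)\int_{Y^*}J_0-\rho\,g(u_0,R_0)\int_\Gamma J_0\Big)=\int_{S\times\Omega}\varphi\,\big(\theta f(u_0)+\rho\,\partial_t\theta\big),
\]
where we used Lemma~\ref{lem:cell}(i) and \eqref{eq:macro-r}. This is the equation in \eqref{eq:macro-u}, and all its terms lie in $L^2(S;H^{-1}(\Omega))$ because $u_0$ is bounded. For the initial value, $\T(J_\e(0)u_\e^\ini)\wto J[R_0^\ini]u^\ini$ gives $U_\e(0)\wto\theta(0)u^\ini$, while $U_\e(0)\to(\theta u_0)(0)$ in $H^{-1}(\Omega)$.\qed

\subsection{The cell problems on the evolving cell}\label{sec:back}
The effective coefficients do not depend on the transformation. By \eqref{eq:cellpb}, $\xi\cdot D^*[r]\xi$ is the minimum of $\int_{Y^*}D[r]\nabla\phi\cdot\nabla\phi$ over $\phi\in\xi\cdot y+H^1_\per(Y^*)$. Since $\psi[r]$ is the identity near $\partial Y$, the substitution $\phi\mapsto\phi\circ\psi[r]^{-1}$ gives
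\[
\xi\cdot D^*[r]\xi=\min_{\omega\in H^1_\per(Y^*_r)}\int_{Y^*_r}D(\xi+\nabla\omega)\cdot(\xi+\nabla\omega).
\]
Likewise, let $v=(A[r]^{-1}\zeta)\circ\psi[r]^{-1}$. Piola's identity $\dv\zeta=J[r]\,(\dv v)\circ\psi[r]$ shows that $\zeta\mapsto v$ maps $Z$ onto the periodic solenoidal $H^1$-fields in $Y^*_r$ which vanish on $\partial B_r$. We have $a[r](\zeta,\zeta)=\|e(v)\|^2_{Y^*_r}$, and $\int_{Y^*_r}v=\int_{Y^*}F[r]\zeta=\int_{Y^*}\zeta$ by \eqref{eq:orth}. So the image $v_i$ of $\zeta_i$ is the periodic weak solution of
\[
-\dv e(v_i)+\nabla\pi_i=e_i,\quad\dv v_i=0\quad\text{in }Y^*_r,\qquad v_i=0\quad\text{on }\partial B_r,
\]
and $K^*_{ij}[r]=\int_{Y^*_r}e_i\cdot v_j$.

\appendix
\section{Auxiliary results}
We use the following classical facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:ext} \emph{Extension} \cite{CSJP}. There are linear extension operators $E_\e:H^1(\Oe)\to H^1(\Omega)$ with uniformly bounded norms. Since the grains stay away from $\partial\Omega$, they map $V$ into $H^1_0(\Omega)$. For $n\le4$, it follows that $\|v\|_{L^4(\Oe)}\le C\|v\|_{H^1(\Oe)}$.
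\item\label{T:trace} \emph{Traces.} Rescaling the trace inequality $W^{1,1}(Y^*)\to L^1(\Gamma)$ gives $\e\int_\Ge|z|\le C\int_\Oe(|z|+\e|\nabla z|)$. For $z=v^2$, this yields $\|v\|_\Ge^2\le C_\e\|v\|_\Oe\|v\|_{H^1(\Oe)}$.
\item\label{T:korn} \emph{Korn's inequality} \cite[Chapter~I]{OSY}. If $v\in H^1(Y)^n$ vanishes on $B_{\rmin}$, then $\|v\|_{H^1(Y)}\le C\|e(v)\|_Y$.
\item\label{T:bog} \emph{Bogovski\u\i's theorem} \cite[Theorem~III.3.1]{Galdi}. Every $s\in L^2(Y^*)$ with mean zero is the divergence of a field $\eta\in H^1_0(Y^*)^n$ with $\|\eta\|_{H^1(Y^*)}\le C\|s\|_{Y^*}$.
\item\label{T:lions} \emph{Lions's theorem} \cite[Chapter~XVIII]{DL}. Let $V\subset H\subset V'$ be a Gelfand triple of separable Hilbert spaces. Then $L^2(S;V)\cap H^1(S;V')$ embeds into $C([0,T];H)$ and contains $C^1([0,T];V)$ as a dense subspace. Let $\mathcal A(t):V\to V'$ be linear, weakly measurable in $t$ and uniformly bounded, with $\langle\mathcal Av,v\rangle\ge\alpha\|v\|_V^2-\lambda\|v\|_H^2$ and $\alpha>0$. For $L\in L^2(S;V')$ and an initial value in $H$, the equation $\partial_tU+\mathcal AU=L$ has a unique solution in the above space, and
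\[
\|U(t)\|_H^2+\int_0^t\|U\|_V^2\le C(\alpha,\lambda,T)\Big(\|U(0)\|_H^2+\int_0^t\|L\|_{V'}^2\Big).
\]
\end{enumerate}

\section{Two-scale convergence and unfolding}\label{app:unfold}
The operator $\T$ acts on functions on $\Omega$, $\Oe$ and $\Ge$, with $y$ in $Y$, $Y^*$ and $\Gamma$, respectively. It is multiplicative and satisfies
\[
\int_\Oe v=\int_{\Omega\times Y^*}\T v,\qquad\e\int_\Ge v=\int_{\Omega\times\Gamma}\T v,\qquad\nabla_y\T v=\e\T\nabla v .
\]
Moreover, $\T v\to v$ in $L^2(\Omega\times Y)$ for fixed $v\in L^2(\Omega)$. Convergence of $\T v_\e$ is equivalent to two-scale convergence defined by oscillating test functions \cite{CDG}. The first two statements below are \cite[Proposition~1.14]{Al92} in unfolded form, and the third follows from dominated convergence. Time is only a parameter in all three and may be omitted.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U:grad} If $v_\e\wto v$ in $L^2(S;H^1(\Omega))$, then $\T v_\e\wto v$ in $L^2(S\times\Omega\times Y)$. Along a subsequence, $\T\nabla v_\e\wto\nabla v+\nabla_yv_1$ for some $v_1\in L^2(S\times\Omega;H^1_\per(Y)/\R)$.
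\item\label{U:eps} If $v_\e$ and $\e\nabla v_\e$ are bounded in $L^2(S\times\Omega)$, then a subsequence of $\T v_\e$ converges weakly in $L^2(S\times\Omega;H^1(Y))$, and the limit is periodic in $y$.
\item\label{U:prod} On a finite measure space, if $c_\e$ is bounded in $L^\infty$, $c_\e\to c_0$ in measure and $v_\e\wto v$ in $L^2$, then $c_\e v_\e\wto c_0v$ in $L^2$.
\end{enumerate}

\end{document}
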